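\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dist}{dist}

\title[Hard spheres and fractional perimeters]{From hard spheres to fractional perimeters:\\ a short proof by exchange of packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kubin and Ponsiglione proved that the renormalized energy of hard spheres of radius $\e$, attracting each other through the potential $-|x|^{-d-\sigma}$ cut off below a scale $r_\e$, $\Gamma$-converges to a renormalized fractional perimeter for $0\le\sigma<1$. We give a short, self-contained proof. An elementary exchange inequality for packings makes the discrete energy almost monotone in the cut-off, which gives compactness and the lower bound together. The same inequality shows that a largest packing of an explicit set is a recovery sequence. The proof needs only $\e=o(r_\e^{1+\sigma})$. This is weaker than the original hypothesis, and in dimension one $o$ cannot be replaced by $O$.
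\end{abstract}

\maketitle

\section{The theorem}

Fix $d\ge1$ and $\sigma\in[0,1)$, and put $p=d+\sigma$ and $K(z)=|z|^{-p}$. Balls $B_t(x)$ are open, $B_t=B_t(0)$, and $Q_L=[0,L)^d$. The letter $C$ denotes constants depending only on $d$ and $\sigma$. The optimal sphere packing density is
\[
\Delta=\sup_Z\ \limsup_{L\to\infty}\frac{|B_1|\,\#(Z\cap Q_L)}{L^d},
\]
where $Z$ ranges over the subsets of $\R^d$ with mutual distances at least $2$.

An \emph{$\e$-packing}, or just a \emph{packing}, is a finite, possibly empty, set $X\subset\R^d$ with mutual distances at least $2\e$. A \emph{largest packing in} a bounded set $A$ is a packing $X\subset A$ of maximum cardinality. Only the centres are required to lie in $A$. The measure of a packing is
\[
\nu_X=m_\e\sum_{x\in X}\delta_x,\qquad m_\e=|B_\e|/\Delta .
\]
We write $\|\nu\|=\nu(\R^d)$, and we identify a density $\rho\in\D:=L^1(\R^d;[0,1])$ with the measure $\rho\,dx$. Convergence of measures always means \emph{tight} convergence: weak-$*$ convergence together with convergence of the masses, or equivalently convergence against bounded continuous functions.

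For a finite measure $\nu\ge0$ and $0<r\le1$, the renormalized energy is
\[
J_r(\nu)=\|\nu\|\int_{B_1\setminus B_r}K-\iint_{|x-y|\ge r}K(x-y)\,d\nu(x)\,d\nu(y).
\]
The functional $\hat{\mathcal F}^\sigma_\e$ of \cite{KP} equals $J_{r_\e}(\nu_X)$ at $\sum_{x\in X}\delta_x$ if $X$ is an $\e$-packing, and is $+\infty$ at all other measures. So only packings need to be considered. The limit functional is given, for $|E|<\infty$, by
\begin{equation}\label{eq:F}
\F(\chi_E)=\lim_{S\to\infty}\Big(\int_E\int_{B_S(x)\setminus E}K(x-y)\,dy\,dx-|E|\int_{B_S\setminus B_1}K\Big),
\end{equation}
and $\F=+\infty$ at all other finite measures. For $\sigma>0$ this is $P^\sigma(E)-|E|\int_{B_1^c}K$, where $P^\sigma(E)=\int_E\int_{E^c}K(x-y)\,dy\,dx$ is the fractional perimeter. For $\sigma=0$ it is the $0$-fractional perimeter of \cite{DNP}.

\begin{theorem}\label{thm:main}
Suppose that, as $\e\to0$,
\begin{equation}\label{eq:hyp}
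r_\e\to0\qquad\text{and}\qquad \e\,r_\e^{-1-\sigma}\to0 .
\end{equation}
Below, $X_\e$ is an $\e$-packing and $\nu_\e=\nu_{X_\e}$.
\begin{enumerate}
\item[(a)] \emph{Compactness.} If all $X_\e$ lie in a bounded open set $U$ and $\sup_\e J_{r_\e}(\nu_\e)<\infty$, then every sequence $\e\to0$ has a subsequence along which $\nu_\e\to\chi_E$ for some measurable $E\subset\overline U$.
\item[(b)] \emph{Lower bound.} If $\nu_\e\to\nu$, then $\liminf J_{r_\e}(\nu_\e)\ge\F(\nu)$.
\item[(c)] \emph{Recovery.} Let $E$ be any measurable set with $|E|<\infty$, and let $X_\e$ be any largest packing in the compact set
\[
G_\e=\{x:\ |E\cap B_\e(x)|\ge\tfrac12|B_\e|\}.
\]
Then $\nu_\e\to\chi_E$ and $J_{r_\e}(\nu_\e)\to\F(\chi_E)$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Compactness and $\Gamma$-convergence are the main theorem of Kubin and Ponsiglione \cite[Theorem 4.3]{KP}, proved under the stronger hypothesis
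\[
\e\,r_\e^{-1-2\sigma}\to0\quad(\sigma>0),\qquad\qquad \e\,r_\e^{-1}|\log r_\e|^2\to0\quad(\sigma=0).
\]
Their statement leaves the subsequence in (a) implicit and writes $E\subset U$. This agrees with (a) up to a null set when $|\partial U|=0$. For general $U$ the closure is necessary, as we show in Section~\ref{sec:ex}.

Theirs is the only proof I know of. It has three parts. First, a dyadic iteration gives a rate of convergence for the packing density of cubes. Second, a coarse-graining at the intermediate scale $\sqrt{\e r_\e}$ turns packings into sets and sets into packings, and the energies are compared over pairs of cubes. Third, the conclusion is imported from the strong $L^1$ compactness and $\Gamma$-convergence theorem for sets of De Luca, Novaga and Ponsiglione \cite{DNP}.

\subsection*{What is new}
The proof below uses none of these three parts. Instead of comparing a packing with a set at the same cut-off, it compares \emph{the same packing at two cut-offs}, $r_\e$ and a fixed $R$. At a fixed cut-off the energy passes to the limit under tight convergence. Hence there is no grid, no intermediate scale and no strong compactness theorem. The recovery sequence is given by one rule for every $E$, with no approximation by regular sets and no diagonal argument. This rule and the wider range \eqref{eq:hyp} are also new.

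The whole proof is in Sections~\ref{sec:pack}--\ref{sec:proof}. Besides basic integration theory, it uses only the standard facts on tight convergence (compactness, products and the portmanteau theorem, see \cite{Bil}). Sections~\ref{sec:ex} and~\ref{sec:int} are complements. The latter derives the results of \cite{KP} for integrable kernels from the same packing inequality.

The following ideas are borrowed, and are proved here in full. The averaging argument for \eqref{eq:up} is known in the theory of finite packings: see Betke, Henk and Wills \cite{BHW}, Bezdek \cite{Bez}, and the survey \cite[Section 6]{HW}. The local optimality behind \eqref{eq:low} is the complete saturation of \cite{FKK}. Lemma~\ref{lem:cont} collects facts from \cite{DNP}. Bounding a pair interaction by an integral over two $\e$-balls is a device from \cite[Section 3]{KP}.

\section{The exchange inequality}\label{sec:pack}

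For $A\subset\R^d$ and the current value of $\e$, put
\[
A^+=\{x:\dist(x,A)<2\e\},\qquad A^-=\{x:B_{2\e}(x)\subset A\}.
\]

\begin{lemma}\label{lem:pack}
For every packing $X$ and every Borel set $A$,
\begin{equation}\label{eq:up}
\nu_X(A)\le|A^+|.
\end{equation}
If $X$ is a largest packing in a bounded Borel set $G$, then also
\begin{equation}\label{eq:low}
\nu_X(A)\ge|G\cap A^-|.
\end{equation}
\end{lemma}

\begin{proof}
For a bounded Borel set $A$, let $N(A)$ be the cardinality of a largest packing in $A$. We claim that
\begin{equation}\label{eq:N}
|A|\le m_\e N(A)\le|A^+|.
\end{equation}
Let $Y_L$ be a largest packing in $Q_L$. Then $\limsup_{L\to\infty}m_\e\#Y_L/L^d=1$. Indeed, ``$\ge$'' follows from the definition of $\Delta$ by scaling, and ``$\le$'' follows by repeating $Y_L$ periodically with period $L+2\e$.

Translate $A$ into some $Q_\ell$ and take $L>\ell$. We have
\[
\#\big(Y_L\cap(A+\tau)\big)\le N(A)\quad(\tau\in\R^d),\qquad
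N(A)\le\#\big(Y_L\cap(A^++\tau)\big)\quad(\tau\in Q_{L-\ell}).
\]
The first inequality is the definition of $N(A)$. For the second, remove from $Y_L$ its points in $A^++\tau$ and insert a largest packing in $A+\tau$. The result is a packing in $Q_L$, so it has at most $\#Y_L$ points.

Now $\int\#(Y_L\cap(V+\tau))\,d\tau=|V|\,\#Y_L$ for every Borel set $V$, and $Y_L\cap(A+\tau)$ is empty unless $\tau\in(-\ell,L)^d$. Integrating the two inequalities in $\tau$ therefore gives
\[
|A|\,\#Y_L\le(L+\ell)^dN(A),\qquad (L-\ell)^dN(A)\le|A^+|\,\#Y_L .
\]
Multiply by $m_\e/L^d$ and take the upper limit as $L\to\infty$. This proves \eqref{eq:N}.

The upper bound in \eqref{eq:N}, applied to $X\cap A$, gives \eqref{eq:up}. For \eqref{eq:low}, remove from $X$ its points in $A$ and insert a largest packing in $G\cap A^-$. The result is a packing in $G$. Hence $\#(X\cap A)\ge N(G\cap A^-)\ge|G\cap A^-|/m_\e$.
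\end{proof}

\section{Changing the cut-off}

For $0<r<R\le1$ put $k=K\chi_{B_R\setminus B_r}$. The definition of $J_r$ gives
\begin{equation}\label{eq:diff}
J_r(\nu)-J_R(\nu)=\int\Big(\int k(x-y)\,dy-\int k(x-y)\,d\nu(y)\Big)\,d\nu(x).
\end{equation}
We apply this identity first to densities and then to packings.

\begin{lemma}\label{lem:cont}
If $\rho\in\D$, then $J_r(\rho)\uparrow\F(\rho)$ as $r\downarrow0$. Moreover, for $|E|<\infty$,
\begin{equation}\label{eq:H}
\F(\chi_E)=J_1(\chi_E)+H_E(1),\quad\text{where}\quad H_E(t)=\int_E\int_{B_t(x)\setminus E}K(x-y)\,dy\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The bracket in \eqref{eq:F} equals $H_E(1)-\iint_{E\times E,\ 1\le|x-y|<S}K(x-y)\,dx\,dy$, which gives \eqref{eq:H}. Next, $J_1(\rho)$ is finite, and \eqref{eq:diff} with $R=1$ reads
\[
J_r(\rho)=J_1(\rho)+\int_{B_1\setminus B_r}K(z)h(z)\,dz,\qquad h(z)=\int\rho(y+z)\big(1-\rho(y)\big)\,dy\ge0 .
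\]
So $J_r(\rho)$ increases to $J_1(\rho)+\int_{B_1}Kh$. If $\rho=\chi_E$, this is \eqref{eq:H}. Otherwise $h(0)=\int\rho(1-\rho)>0$. The function $h$ is continuous, because translations are continuous in $L^1$, and $K$ is not integrable at $0$. The limit is then $+\infty=\F(\rho)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $2\e\le r<R\le1$, let $X$ be a packing, and put $\nu=\nu_X$. Then
\begin{equation}\label{eq:mono}
J_r(\nu)\ge J_R(\nu)-C\e r^{-1-\sigma}\|\nu\|.
\end{equation}
If $X$ is a largest packing in a bounded Borel set $G$, then also
\begin{equation}\label{eq:rev}
J_r(\nu)\le J_R(\nu)+C\e r^{-1-\sigma}\|\nu\|+m_\e\sum_{x\in X}\int_{G^c}k(x-y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and write $k$ as a superposition of annuli:
\[
k(x-y)=\int_r^\infty\chi_{A_t}(y)\,p\,t^{-p-1}\,dt,\qquad A_t=\{y:\ r\le|x-y|<\min(t,R)\}.
\]
The set $A_t^+\setminus A_t^-$ lies within distance $2\e\le t$ of two spheres of radius at most $t$. Its volume is therefore at most $C\e t^{d-1}$. Lemma~\ref{lem:pack} gives $\nu(A_t)\le|A_t|+C\e t^{d-1}$ and, for a largest packing in $G$, also $\nu(A_t)\ge|G\cap A_t|-C\e t^{d-1}$. Integrate these bounds against $p\,t^{-p-1}dt$. Since $\int_r^\infty t^{d-p-2}\,dt=r^{-1-\sigma}/(1+\sigma)$, we get respectively
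\begin{align*}
\int k(x-y)\,d\nu(y)&\le\int k(x-y)\,dy+C\e r^{-1-\sigma},\\
\int k(x-y)\,d\nu(y)&\ge\int_Gk(x-y)\,dy-C\e r^{-1-\sigma}.
\end{align*}
Insert these in \eqref{eq:diff}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For fixed $R\in(0,1]$, hypothesis \eqref{eq:hyp} gives $2\e\le r_\e<R$ for small $\e$, so Lemma~\ref{lem:mono} applies with $r=r_\e$. Also, for fixed $R$,
\begin{equation}\label{eq:fixed}
\nu_\e\to\rho\in\D\quad\Longrightarrow\quad J_R(\nu_\e)\to J_R(\rho).
\end{equation}
Indeed, $\nu_\e\otimes\nu_\e\to\rho\otimes\rho$, and $K(x-y)\chi_{\{|x-y|\ge R\}}$ is bounded, and continuous outside a Lebesgue null set.

\subsection*{Proof of (b)}
For every open cube $Q$, \eqref{eq:up} gives $\nu(Q)\le\liminf\nu_\e(Q)\le|Q|$. Covering by cubes shows that $\nu$ is at most Lebesgue measure, so $\nu=\rho\in\D$. By \eqref{eq:mono}, \eqref{eq:hyp} and \eqref{eq:fixed},
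\[
\liminf J_{r_\e}(\nu_\e)\ge J_R(\rho)\qquad\text{for every }R\in(0,1].
\]
Let $R\downarrow0$ and use Lemma~\ref{lem:cont}. The same argument applies along any sequence $\e\to0$.

\subsection*{Proof of (a)}
The measures $\nu_\e$ are supported in the compact set $\overline U$, and their masses are bounded by \eqref{eq:up}. So a subsequence converges to a measure $\nu$ supported in $\overline U$. By (b), $\F(\nu)<\infty$. Hence $\nu=\chi_E$ with $E\subset\overline U$.

\subsection*{Proof of (c)}
\emph{The measures converge.} Put $u_t(x)=|E\cap B_t(x)|/|B_t|$. This function is continuous and vanishes at infinity, so $G_\e=\{u_\e\ge\frac12\}$ is compact. Also $u_t\to\chi_E$ in $L^1$ as $t\to0$. Outside $G_\e$ we have $u_\e<\frac12$. On $G_\e^+$ we have $u_{3\e}\ge3^{-d}/2$, because $B_{3\e}(x)$ then contains an $\e$-ball centred in $G_\e$. Therefore
\[
|E\setminus G_\e|\le2\|u_\e-\chi_E\|_{L^1}\to0,\qquad
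|G_\e^+\setminus E|\le2\cdot3^d\|u_{3\e}-\chi_E\|_{L^1}\to0 .
\]
By \eqref{eq:up}, $\limsup\|\nu_\e\|\le\limsup|G_\e^+|\le|E|$. If $A$ is open, then $A^-\uparrow A$ as $\e\downarrow0$, so \eqref{eq:low} gives $\liminf\nu_\e(A)\ge|E\cap A|$. By the portmanteau theorem, $\nu_\e\to\chi_E$.

\emph{The energies converge.} By (b), it remains to prove $\limsup J_{r_\e}(\nu_\e)\le\F(\chi_E)$ when $\F(\chi_E)<\infty$. In that case $H_E(1)<\infty$ by \eqref{eq:H}, so $H_E(t)\to0$ as $t\to0$.

Fix $R\in(0,1]$. We bound the last term of \eqref{eq:rev}, with $r=r_\e$ and $G=G_\e$. Put $\tilde K=K\chi_{B_{2R}}$. For all $x,y$,
\[
k(x-y)\le2^p\tilde K(x'-y')\qquad\text{whenever }x'\in B_\e(x),\ y'\in B_\e(y),
\]
because $k(x-y)\ne0$ forces $|x'-y'|\le|x-y|+2\e\le2|x-y|<2R$. Now let $x\in X_\e$ and $y\notin G_\e$. Then $E$ fills at least half of $B_\e(x)$, and $E^c$ fills at least half of $B_\e(y)$. Averaging over these two parts gives
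\[
k(x-y)\le\frac{2^{p+2}}{|B_\e|^2}\int_{B_\e(x)\cap E}\int_{B_\e(y)\setminus E}\tilde K(x'-y')\,dy'\,dx' .
\]
Integrate over $y\in G_\e^c$; by Fubini, each $y'\in E^c$ is counted with weight at most $|B_\e|$. Then sum over $x\in X_\e$; the balls $B_\e(x)$ are disjoint. Since $m_\e=|B_\e|/\Delta$, we obtain
\[
m_\e\sum_{x\in X_\e}\int_{G_\e^c}k(x-y)\,dy\le\frac{2^{p+2}}{\Delta}\,H_E(2R).
\]
By \eqref{eq:rev}, \eqref{eq:hyp} and \eqref{eq:fixed}, it follows that
\[
\limsup J_{r_\e}(\nu_\e)\le J_R(\chi_E)+C\,H_E(2R).
\]
As $R\downarrow0$, the right side tends to $\F(\chi_E)$ by Lemma~\ref{lem:cont}. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Two examples}\label{sec:ex}

\subsection*{The hypothesis \eqref{eq:hyp} is sharp for $d=1$}
Here $\Delta=1$ and $m_\e=2\e$. Take $2\e=1/n$, $X_\e=\{0,\frac1n,\dots,\frac{n-1}n\}$, and $r_\e=j_0/n$ with $j_0=\lceil n^{\sigma/(1+\sigma)}\rceil$. Then $r_\e\to0$ and $2\e r_\e^{-1-\sigma}\to1$. Also $\|\nu_\e\|=1$ and $\nu_\e\to\chi_{[0,1]}$.

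Put $\phi(t)=(1-t)t^{-1-\sigma}$. The double integral in $J_{r_\e}$ equals $\frac2n\sum_{j=j_0}^n\phi(j/n)$ for $\nu_\e$, and $2\int_{r_\e}^1\phi$ for $\chi_{[0,1]}$. Since $\phi$ is convex on $(0,1]$ and $\phi(1)=0$, the trapezoidal rule shows that the first exceeds the second by at least $\phi(r_\e)/n$, which tends to $1$. Hence
\[
\limsup J_{r_\e}(\nu_\e)\le\F(\chi_{[0,1]})-1<\infty .
\]
So (b) can fail if $\e r_\e^{-1-\sigma}$ is merely bounded. We make no claim of sharpness for $d\ge2$.

\subsection*{The closure in (a) is necessary}
Let $U$ be an open dense subset of $B_2$ with $|U|<|B_1|$. Take the packings given by (c) for $E=B_1$. Their energies are bounded for small $\e$, since in Lemma~\ref{lem:cont} we have $h(z)\le C|z|$, and $\sigma<1$. Dilate $X_\e$ by $1+\delta$, and then move each point into $U$ by less than $\delta\e$. No distance decreases, and the pair potential is right-continuous in the distance. So for $\delta=\delta(\e)\le\e$ small enough, we get a packing in $U$ whose energy has changed by at most $\e$. The new measures still converge to $\chi_{B_1}$, although $|B_1\setminus U|>0$.

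\section{The integrable range}\label{sec:int}

Lemma~\ref{lem:pack} also gives the remaining results of \cite{KP}, namely Theorems 3.1, 3.3, 3.4 and 3.6 there. The truncation and moment arguments follow the outline of that paper. In this section $\sigma=-s$ with $0<s<d$, so $K(z)=|z|^{s-d}$. Let $g$ be continuous on $\R^d$ and nonnegative outside a compact set; $g=0$ is allowed. Put
\[
W(\nu)=\iint_{x\ne y}K(x-y)\,d\nu(x)\,d\nu(y),\qquad T(\nu)=-W(\nu)+\int g\,d\nu .
\]
As before, $\nu_\e$ denotes the measure of an $\e$-packing.

\begin{theorem}[\cite{KP}]
\leavevmode
\begin{enumerate}
\item[(i)] Let $\rho\in\D$. If $\nu_\e\to\rho$, then $\liminf T(\nu_\e)\ge T(\rho)$. There are packings with $\nu_\e\to\rho$ and $T(\nu_\e)\to T(\rho)$.
\item[(ii)] There is $C^*=C^*(d,s)$ with the following property. If $g\ge C_1+C_2|x|^s$ with $C_1\in\R$ and $C_2>C^*$, and $\sup_\e T(\nu_\e)<\infty$, then a subsequence of $\nu_\e$ converges to some $\rho\in\D$.
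\item[(iii)] If in (ii) each $\nu_\e$ minimizes $T$ among $\e$-packings, then $\rho$ minimizes $T$ on $\D$, and $\rho=\chi_E$. If $g$ is a nondecreasing function of $|x|$, then $E$ is a ball, possibly empty, up to a null set.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\nu=\nu_X$ and $x\in X$, then $\nu(B_t(x)\setminus\{x\})\le|B_{2t}|$. Indeed, the left side vanishes for $t\le2\e$, and \eqref{eq:up} applies for $t>2\e$. The same bound is trivial for $\nu\in\D$. Summing over dyadic annuli gives, in both cases and for all $R>0$,
\begin{equation}\label{eq:core}
\iint_{0<|x-y|<R}K(x-y)\,d\nu(x)\,d\nu(y)\le CR^s\|\nu\|.
\end{equation}
The integral over $|x-y|\ge R$ passes to the limit as in \eqref{eq:fixed}. So $W$ converges along any sequence of such measures with limit in $\D$. Since $g$ is continuous and bounded below, $\int g\,d\nu$ is lower semicontinuous. This proves the lower bound.

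For the recovery sequence, first let $\rho=\sum a_i\chi_{S_i}$ be a finite sum over disjoint closed cubes, with $0<a_i\le1$. Take a largest $(\e a_i^{-1/d})$-packing in each $S_i$. For small $\e$ their union is an $\e$-packing. Lemma~\ref{lem:pack} and the portmanteau theorem give $\nu_\e\to\rho$. The supports are uniformly bounded, so $T(\nu_\e)\to T(\rho)$. A general $\rho\in\D$ is a limit of such sums in $L^1$, and even in $L^1((1+|g|)\,dx)$ if $T(\rho)<\infty$. A diagonal argument concludes.

(ii) Let $\e\le1$, $M=\|\nu_\e\|$ and $I=\int|x|^s\,d\nu_\e$. We may assume $M>0$. Taking $R=M^{1/d}$ in \eqref{eq:core} gives
\[
W(\nu_\e)\le CR^sM+R^{s-d}M^2\le CM^{1+s/d}.
\]
Choose $t$ with $|B_{2t}|=M/2$. If $t<2$, then $M\le C$. Otherwise \eqref{eq:up} gives $\nu_\e(B_t)\le M/2$, so $I\ge t^sM/2$. In both cases $M^{1+s/d}\le C(1+I)$. Thus $W(\nu_\e)\le C^*(1+I)$ for some $C^*(d,s)$, and
\[
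T(\nu_\e)\ge(C_2-C^*)I-C^*-C|C_1|(1+I)^{d/(d+s)} .
\]
So $I$ and $M$ are bounded, and Prokhorov's theorem gives a convergent subsequence. Its limit lies in $\D$, as in the proof of Theorem~\ref{thm:main}(b).

(iii) By (i), $\rho$ minimizes $T$ on $\D$. Suppose that $\delta<\rho<1-\delta$ on a bounded set $A$ of positive measure, for some $\delta>0$. Then $t\mapsto T(\rho+t\chi_A)$ is strictly concave on $(-\delta,\delta)$, so it has no minimum at $0$. Hence $\rho=\chi_E$.

Let $E^*$ be the ball centred at $0$ with $|E^*|=|E|$. The strict Riesz rearrangement inequality \cite[Theorems 3.7 and 3.9]{LL} says that $W(\chi_E)\le W(\chi_{E^*})$, with equality only if $E$ is a translate of $E^*$ up to a null set. If $g$ is nondecreasing in $|x|$, then also $\int_{E^*}g\le\int_Eg$. Minimality forces equality in both, so $E$ is a ball.
\end{proof}

\end{document}
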